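\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{The optimal Oleinik-type condition for global strong solutions of the one-dimensional compressible Navier-Stokes equations with degenerate viscosity and non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier-Stokes equations with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$, where $\alpha>\frac12$ and $\gamma\ge\max(1,\alpha)$. We show that a unique global strong solution exists if the initial effective velocity has a one-sided modulus of continuity $\omega$ with $\int_0^1r^{-1/\alpha}\omega(r)^{-1-1/\alpha}dr=\infty$. The data need not have finite energy or limits at infinity. The condition on $\omega$ is also necessary: whenever the integral converges, vacuum can form in finite time from a constant density. For finite energy data the density bounds are uniform in time, and they persist when $\gamma$ is slightly below $\alpha$, by an amount depending on the data.
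\end{abstract}

\section{Introduction}

A viscous barotropic gas on the line, with density $\rho>0$ and velocity $u$, is described by
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\rho^\alpha\p_xu)+\p_xP=0,\qquad P=\rho^\gamma,\\
(\rho,u)_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The viscosity vanishes with the density, so the main obstacle to global strong solutions is the formation of vacuum. A central role is played by the effective velocity
\[
v=u+\p_x\varphi(\rho),\qquad\varphi'(\rho)=\rho^{\alpha-2},
\]
which solves $\rho\p_tv+\rho u\p_xv+\p_xP=0$. Its energy is the entropy of Bresch and Desjardins \cite{BD}.

For constant viscosity, the global theory with large data goes back to Kanel \cite{Ka}; see Hoff \cite{Ho} for rough data. For degenerate viscosity, global weak solutions are constructed in \cite{LLX,JX}. Global strong solutions were obtained by Mellet and Vasseur \cite{MV} for $\alpha<\frac12$ and by Haspot \cite{Ha} for $\frac12<\alpha\le1$. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} reached $\alpha>1$ on the torus, for $\alpha\le\gamma\le\alpha+1$ and under the sign condition $\p_xu_0\le\rho_0^{\gamma-\alpha}$. Kang and Vasseur \cite{KV} treated, under the same restrictions, data with two different limits at infinity.

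The closest work to ours is that of Burtea and Haspot \cite{BH}. By means of an effective pressure, they proved global existence and uniqueness for $\alpha>\frac12$ and $\gamma\ge\max(1,\alpha)$, provided that $\rho_0^{\pm1}\in L^\infty$ and
\begin{equation}\label{BHhyp}
\rho_0-1,\ u_0,\ v_0\in L^2(\R),\qquad\p_xv_0\le C.
\end{equation}
Their lower bound on $\rho$ depends on time. Pescatore \cite{Pe} recently extended the method to fluids with friction, and obtained time-independent bounds on the torus under the same Oleinik condition $\p_xv_0\le C$. He also covers $\gamma<\alpha$ when a large damping is added. For vacuum formation in three-dimensional radial flows we refer to \cite{HL}.

Our aim is to determine how much of \eqref{BHhyp} is needed. We remove the three integrability assumptions, and we replace the Oleinik condition by the weakest possible one-sided modulus of continuity $\omega$. The threshold can be guessed as follows. Across a layer of mass $r$, the increments of $v$ can lower $\rho^\alpha$ to about $r\omega(r)$. This takes a time of order $r/(\rho\,\omega(r))=r^{1-1/\alpha}\omega(r)^{-1-1/\alpha}$, and vacuum should be reachable exactly when these times are summable over dyadic $r$.

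The difficulty is that $\p_xv_0$ is now only a distribution, so the effective pressure is no longer bounded above. We integrate its equation along trajectories, which leaves $\p_xv_0$ multiplied by a damping factor that depends on the density. A scale-invariant estimate on the gradient of $\log\rho$ bounds the variation of this factor at the relevant scale. We then conclude with a two-point maximum principle.

The doubling of variables in this last step is due to Kruzhkov \cite{Kr}; see also \cite{AC}, and \cite{Rad} for a related two-point argument for radial flows. Uniformly local energy estimates on a scale that grows with time are known for incompressible fluids \cite{Ze}. The use of the entropy dissipation at large times follows \cite{LLX}.

\section{Main results}

A \emph{modulus} is a concave nondecreasing function $\omega:(0,\infty)\to(0,\infty)$; we allow $\omega(0^+)>0$. Note that $\omega(r)/r$ is nonincreasing. We set
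\[
\mathcal I(\omega)=\int_0^1\frac{dr}{r^{1/\alpha}\,\omega(r)^{1+1/\alpha}},\qquad\|f\|_{L^2_{uloc}}=\sup_{|I|=1}\|f\|_{L^2(I)},
\]
where $I$ always denotes an interval. A \emph{strong solution} on $[0,T]$ is a distributional solution $(\rho,u)\in C([0,T];L^2_{loc})$ of \eqref{NS} such that $\rho^{\pm1}\in L^\infty$ and
\begin{multline*}
\mathcal N_T=\sup_{0<t\le T}\|(u,\p_x\rho,\sqrt t\,\p_xu)(t)\|_{L^2_{uloc}}^2\\
+\sup_{|I|=1}\int_0^T\!\!\int_I\big(|\p_xu|^2+t|\p_tu|^2+t|\p_x^2u|^2\big)<\infty.
\end{multline*}
It then satisfies \eqref{NS} almost everywhere.

\begin{theorem}\label{T1}
Let $\alpha>\frac12$, $\gamma\ge\max(1,\alpha)$, $\rho_0^{\pm1}\in L^\infty(\R)$ and $u_0\in L^2_{uloc}(\R)$. Assume that $v_0\in L^1_{loc}(\R)$ satisfies
\begin{equation}\label{OS}
v_0(x)-v_0(x')\le\omega(x-x')\qquad\text{for a.e. }x>x',
\end{equation}
for a modulus with $\mathcal I(\omega)=\infty$. Then \eqref{NS} has a unique global strong solution. For every $T>0$ we have $\mathcal N_T\le C(T)$ and, for $t\le T$,
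\begin{gather}
C(T)^{-1}\le\rho(t,x)\le C(T),\label{dens}\\
v(t,x)-v(t,x')\le C(T)\,\omega(x-x')\quad\text{for a.e. }x,x'\text{ with }0<x-x'\le1.\label{prop}
\end{gather}
The constant depends only on $T,\alpha,\gamma,\omega$ and a bound $M_0\ge1$ for $\|\rho_0^{\pm1}\|_{L^\infty}$ and $\|u_0\|_{L^2_{uloc}}$.
\end{theorem}

\begin{remark}
The data \eqref{BHhyp} correspond to $\omega(r)=Cr$. The theorem also covers periodic and almost periodic data. It gives global strong solutions for the data of \cite{KV}, without the sign condition and without $\gamma\le\alpha+1$.
\end{remark}

\begin{remark}\label{Rbd}
The integrals of $v_0=u_0+\p_x\varphi(\rho_0)$ over unit intervals are bounded. Averaging \eqref{OS} over the unit intervals to the left and to the right of a point gives $\|v_0\|_{L^\infty}\le\omega(1)+C(\alpha,M_0)$. For $\alpha\le1$ every modulus has $\mathcal I(\omega)=\infty$, so the hypothesis is simply $v_0\in L^\infty$.
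\end{remark}

For $\alpha>1$ the condition on $\omega$ cannot be weakened.

\begin{theorem}\label{T2}
Let $1<\alpha\le\gamma$ and $\mathcal I(\omega)<\infty$. There is a compactly supported function $U$, with $|U(x)-U(x')|\le C\omega(|x-x'|)$, such that for all large $K$ the maximal strong solution with data $\rho_0\equiv1$, $u_0=v_0=KU$ has a finite lifespan $T^*$. Moreover
\[
0<T^*\le CK^{-1-1/\alpha},\qquad\lim_{t\to T^*}\inf_x\rho(t,x)=0.
\]
\end{theorem}

\begin{remark}
Thus all data satisfying \eqref{OS} with a multiple of $\omega$ give global solutions if and only if $\mathcal I(\omega)=\infty$. For $\omega(r)=r^\beta$ this reads
\[
\beta\ge\beta_\alpha:=\frac{\alpha-1}{\alpha+1}.
\]
For $\omega(r)\sim r^{\beta_\alpha}|\log r|^q$ near $0$, it reads $q\le\frac\alpha{\alpha+1}$.
\end{remark}

For finite energy data the bounds do not depend on time, and we can cross the line $\gamma=\alpha$.

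\begin{theorem}\label{T3}
Let $\alpha>\frac12$, $\mathcal I(\omega)=\infty$ and $M_0\ge1$. There is $\delta=\delta(\alpha,\omega,M_0)>0$ with the following property. Assume that $\gamma\ge\max(1,\alpha-\delta)$, that \eqref{OS} holds, and that $\|\rho_0^{\pm1}\|_{L^\infty}$ and $\|(\rho_0-1,u_0,v_0)\|_{L^2}$ are at most $M_0$. Then \eqref{NS} has a unique global strong solution, and \eqref{dens}--\eqref{prop} hold with a constant independent of $T$.
\end{theorem}

\begin{remark}
The number $\delta$ depends on the size of the data. We do not decide whether all smooth data give global solutions for a fixed pair $1\le\gamma<\alpha$.
\end{remark}

Global existence in $H^s\times H^{s-1}$ is stated in \cite[Theorem 2]{BH} for $s>\frac52$. We can give the exact threshold.

\begin{corollary}
Let $1<\alpha\le\gamma$ and $s\ge1$. Every datum $(\rho_0-1,u_0)\in H^s\times H^{s-1}$ with $\inf\rho_0>0$ has a global strong solution if and only if $s\ge\frac52-\frac2{\alpha+1}$.
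\end{corollary}

Indeed, the threshold equals $\frac32+\beta_\alpha$. At or above it, $v_0\in H^{s-1}\subset C^{\beta_\alpha}$ and Theorem \ref{T1} applies. Below it, choose $\omega(r)=r^\beta$ with $\max(0,s-\frac32)<\beta<\beta_\alpha$. The function $U$ of Theorem \ref{T2}, given by \eqref{defU}, then belongs to $H^{s-1}$.

Theorems \ref{T1}, \ref{T3} and \ref{T2} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively. The Appendix describes the Lagrangian coordinates.

\section{Proof of Theorem \ref{T1}}\label{S3}

We start from the local theory for smooth data. It is \cite[Theorem 3]{BH}, adapted there from \cite{CDNP}.

\begin{theorem}\label{Tloc}
Let $\alpha>\frac12$, $\gamma\ge\max(1,\alpha-\frac12)$ and $s\ge3$. If $\rho_0-1,u_0\in H^s(\R)$ and $\inf\rho_0>0$, then \eqref{NS} has a local solution with $\rho-1\in C_tH^s$, $u\in C_tH^s\cap L^2_tH^{s+1}$ and $1/\rho$ bounded. It can be continued as long as $\|1/\rho\|_{L^\infty}$ stays bounded.
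\end{theorem}

From now on we use the mass coordinate $y$ (see the Appendix), and write derivatives as subscripts. Set
\[
\tau=\frac1\rho,\qquad\theta=\frac{\rho^\alpha}\alpha,\qquad\nu=\rho^{\alpha+1},\qquad k=\frac{dP}{d\theta}=\gamma\rho^{\gamma-\alpha}.
\]
The system becomes
\begin{equation}\label{L}
\tau_t=u_y,\qquad u_t=(\nu u_y-P)_y,
\end{equation}
and we have
\begin{equation}\label{id}
\theta_y=v-u=-\nu\tau_y,\qquad\theta_t=-\nu u_y,\qquad v_t=-P_y=k(u-v).
\end{equation}
Let $e(\tau)=\int_1^\tau(1-s^{-\gamma})ds\ge0$ and $\eta=\frac12(u^2+v^2)+2e(\tau)$. The sum of the energy and entropy balances is
\begin{equation}\label{ent}
\eta_t+\nu u_y^2+k\theta_y^2=\big(\nu uu_y-2u(P-1)\big)_y.
\end{equation}

Let $j_n$ be nonnegative mollifiers. Let $\chi_n=\chi_1(\cdot/n)$, where $\chi_1\in C_c^\infty$ equals $1$ near $0$, $0\le\chi_1\le1$ and $|\chi_1'|\le1$. We approximate the data by
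\[
\theta_0^n=\tfrac1\alpha+j_n*\big(\chi_n(\theta_0-\tfrac1\alpha)\big),\qquad v_0^n=j_n*(\chi_nv_0),\qquad u_0^n=v_0^n-\p_y\theta_0^n.
\]
Then $M_0^{-1}\le\rho_0^n\le M_0$, and $u_0^n=j_n*(\chi_nu_0-\chi_n'(\theta_0-\frac1\alpha))$ is bounded in $L^2_{uloc}$. By Remark \ref{Rbd} and the inequality $\omega(1)\min(1,r)\le\omega(r)$, the functions $v_0^n$ are uniformly bounded and satisfy \eqref{OS} in the variable $y$ with a fixed multiple of $\omega$. We call this multiple $\omega$ again.

By a \emph{smooth solution} we mean the solution given by Theorem \ref{Tloc}, with $s=5$, for such approximate data. We omit the index $n$, on which no constant depends.

\subsection{Uniformly local energy and upper bound for $\rho$}

\begin{lemma}\label{Lup}
Let $T>0$. As long as a smooth solution exists and $t\le T$,
\begin{equation}\label{uloc}
\|\rho(t)\|_{L^\infty}+\|(u,\theta_y)(t)\|_{L^2_{uloc}}+\sup_{|I|=1}\int_0^t\!\!\int_I\nu u_y^2\le C(T).
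\end{equation}
\end{lemma}

\begin{proof}
For $R\ge1$, consider the continuous function
\[
\mathcal E_R(t)=\sup_{|I|=R}\ \sup_{s\le t}\Big(\int_I\eta(s)+\int_0^s\!\!\int_I(\nu u_y^2+k\theta_y^2)\Big).
\]
We have $\mathcal E_R(0)\le AR$ with $A\ge1$ independent of $R$. Assume that $\mathcal E_R(t)\le5AR$. Below, constants may depend on $T$ but not on $R$.

Let $\zeta$ be the tent function of height $1$ on an interval of length $l\le R$. Since $\tau_t=u_y$,
\[
\int\zeta\,\tau(s)\ge\frac l{2M_0}-C\Big(\frac Rl\Big)^{1/2},\qquad s\le t.
\]
Take $l=C'R^{1/3}$ with $C'$ large, and then $R$ so large that $l\le R$. The right side is at least $l/(4M_0)$. Hence, at each time, every interval of length $l$ contains a point where $\rho\le2M_0$.

Fix $I$ of length $R$, let $J$ be the concentric interval of length $3R$, and put $h(s)=\max(1,\sup_J\rho(s))$. Note that $k\theta_y^2$ is a constant multiple of $|\p_y\rho^{(\gamma+\alpha)/2}|^2$. The Cauchy-Schwarz inequality on subintervals of length $l$ gives
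\[
h^{2\alpha}\le C+Cl\int_J\theta_y^2\le CR^{4/3},\qquad\int_0^th^{\gamma+\alpha}\le C+Cl\int_0^t\!\!\int_Jk\theta_y^2\le CR^{4/3}.
\]
Therefore
\[
\int_0^th^{\gamma+1}\le CR^q,\qquad q=\frac43+\frac{2(1-\alpha)_+}{3\alpha},
\]
and $q<2$ because $\alpha>\frac12$.

On $J$ we have $\nu\le h^{\gamma+1}$ and $(P-1)^2\le Ch^{\gamma+1}(1+e(\tau))$. By the Cauchy-Schwarz inequality again,
\[
\int_0^t\!\!\int_J\big(\nu|uu_y|+2|u||P-1|\big)\le CR^{1+q/2}.
\]
Test \eqref{ent} with a cutoff equal to $1$ on $I$, supported in $J$, and of slope at most $1/R$. We obtain $\mathcal E_R(t)\le3AR+CR^{q/2}$, which is at most $4AR$ if $R=R(T)$ is large. By continuity this bound holds on the whole time interval, and \eqref{uloc} follows.
\end{proof}

\subsection{The effective pressure and uniform estimates for $1/\rho$}

This subsection does not use $\gamma\ge\alpha$. For a smooth solution on $[0,T]$, define
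\[
E(s,t,y)=\exp\Big(-\int_s^tk(s',y)\,ds'\Big),\qquad Q(t,y)=\Big(1-\frac\gamma\alpha\Big)\int_0^tE(s,t,y)\,\frac{k\theta_y^2}\theta(s,y)\,ds,
\]
and $\mathcal B=\{t\in[0,T]:\sup_y\tau(t,y)>4\}$. We write $E$ for $E(0,t,y)$.

\begin{proposition}\label{P}
Assume that $\mathcal I(\omega)=\infty$ and that, for some $M\ge\max(M_0,\gamma)$,
\begin{equation}\label{H}
\rho\le M,\quad k\le M,\quad Q\le1\quad\text{on }[0,T]\times\R,\qquad|\mathcal B|\le M.
\end{equation}
Then $\tau\le C$, and $v(t,b)-v(t,a)\le C\omega(b-a)$ for $0<b-a\le1$. The constant depends only on $\alpha,\omega,M$.
\end{proposition}

In the proof, all constants depend only on $\alpha,\omega,M$.

\medskip\noindent\textbf{Step 1: a differential inequality.} Outside $\mathcal B$ we have $\frac14\le\rho\le M$, hence $k\ge c>0$. Thus
\begin{equation}\label{decay}
E(s,t,y)\le\min(1,Ce^{-c(t-s)}).
\end{equation}
Let $\tau_*$ be the infimum of $\tau$ on $[0,T]\times\R$, and $F(\tau)=\int_{\tau_*}^\tau\gamma s^{\alpha-\gamma}ds$. By \eqref{H}, $0\le F(\tau)\le M\tau$ along the solution. Up to an additive constant, $v_y-F(\tau)$ is the effective pressure of \cite{BH}. From $v_t=-k\theta_y$ and $\theta_{yy}=v_y-\tau_t$ we get
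\[
(v_y-F)_t+k(v_y-F)=-kF+\Big(1-\frac\gamma\alpha\Big)\frac{k\theta_y^2}\theta.
\]
Integration in time gives $v_y-F\le Ev_0'+Q$. Since $Q\le1\le M\tau$,
\begin{equation}\label{key}
\tau_t+\theta_{yy}=v_y\le Ev_0'+2M\tau.
\end{equation}

\medskip\noindent\textbf{Step 2: the damping factor preserves the modulus.} For a Lipschitz function $g\ge0$ on $[a,b]$,
\begin{equation}\label{ibp}
\int_a^bg\,v_0'\le\omega(b-a)\Big(g(b)+\int_a^b|g'|\Big).
\end{equation}
Indeed, $d(y)=\min_{[a,y]}v_0$ is nonincreasing and $0\le v_0-d\le\omega(b-a)$. So $\int gv_0'\le\int g(v_0-d)'$, and we integrate by parts.

\begin{lemma}\label{Lmult}
There is a constant $C_1$ such that, if $0<r\le1$, $T_1\le T$ and $\theta\ge r\omega(r)$ on $[0,T_1]\times\R$, then
\[
\int_IEv_0'\,dy\le C_1\omega(r)\qquad\text{for all }|I|\le r,\ t\le T_1.
\]
\end{lemma}

\begin{proof}
Let $\ell=\log\theta$ and $N(t)=\sup_{|I|=r}\int_0^t\int_I|\ell_y|$, which is finite. Since $k_y=(\frac\gamma\alpha-1)k\ell_y$, \eqref{decay} yields
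\begin{equation}\label{Ey}
\int_I|E_y|\le Ce^{-ct}N(t)\qquad\text{for }|I|\le r.
\end{equation}
Fix $I$ of length $r$. Let $\chi$ equal $1$ on $I$ and decrease linearly to $0$ over a distance $r$ on each side. Set $Y=\frac\alpha{\alpha+1}\int\chi^2\tau^{\alpha+1}$, and multiply \eqref{key} by $\chi^2/\theta=\alpha\chi^2\tau^\alpha$:
\[
Y'+\int\chi^2\ell_y^2\le2\int|\chi\chi'\ell_y|+\int\frac{\chi^2E}\theta v_0'+CY.
\]
The first term on the right is at most $\frac14\int\chi^2\ell_y^2+8/r$. For the second we use \eqref{ibp}, \eqref{Ey}, $\omega(3r)\le3\omega(r)$ and $\theta\ge r\omega(r)$:
\[
\int\frac{\chi^2E}\theta v_0'\le\frac3r\Big(2+CN+\int\chi^2|\ell_y|\Big)\le\frac14\int\chi^2\ell_y^2+\frac Cr(1+N).
\]
At $t=0$ and outside $\mathcal B$ we have $Y\le Cr\le C/r$. Hence
\[
Y'+\frac12\int\chi^2\ell_y^2\le\frac Cr(1+N)+C\mathbf 1_{\mathcal B}Y.
\]
As $|\mathcal B|\le M$ and $N$ is nondecreasing, Gronwall's lemma gives
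\[
r\int_0^t\!\!\int_I\ell_y^2\le C(1+t)(1+N(t)).
\]
By the Cauchy-Schwarz inequality $N^2\le Ct(1+t)(1+N)$, so $N\le C(1+t)^2$. The right side of \eqref{Ey} is therefore bounded. We conclude by \eqref{ibp} with $g=E$.
\end{proof}

\noindent\textbf{Step 3: the two-point maximum principle.} Let
\[
V_j=4^j\max(4,M),\qquad\varepsilon=\min\big(\omega(1),\,4^{-\alpha}/\alpha,\,4^{-\alpha-1}/C_1\big),
\]
and define $r_j\in(0,1]$ by $r_j\omega(r_j)=\varepsilon V_j^{-\alpha}$ for $j\ge0$.

Suppose that $\sup_y\tau$ reaches $V_{j+1}$, for the first time at $t_{j+1}$. Let $s_j$ be the last earlier time at which it equals $V_j$. We claim that
\begin{equation}\label{time}
t_{j+1}-s_j\ge c\min(1,\lambda_j),\qquad\lambda_j=r_j^2V_j^{\alpha+1}.
\end{equation}
Write $V=V_j$ and $r=r_j$. On $[0,t_{j+1}]$ we have $\tau\le4V$, so Lemma \ref{Lmult} applies with this $r$. For $a\le b$ put $l=b-a$ and $Z(t,a,b)=\int_a^b\tau\,dy$. By \eqref{key} and $\theta_y=-\nu\tau_y$,
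\begin{equation}\label{Z}
Z_t\le\nu(t,a)Z_{aa}+\nu(t,b)Z_{bb}+\int_a^bEv_0'+8MVl.
\end{equation}
We compare $Z$ on $[s_j,t_{j+1}]$ with
\[
\psi(t,l)=\big(V+\Lambda(t-s_j)\big)l+V\int_0^l\Big(1-\frac\xi r\Big)_+d\xi,\qquad\Lambda=\frac{2C_1\omega(r)}r+9MV.
\]
This function is $C^1$ and concave in $l$.

Assume that $Z-\psi$ is positive somewhere. We have $Z-\psi\le\int_a^b(\tau-V)$, and $\tau-V\le-1$ outside a fixed compact interval. Hence $Z-\psi$ attains a positive maximum. At that point $t>s_j$, $l>0$ and $Z_t\ge\psi_t=\Lambda l$.

If $l<r$, then $Z_{aa},Z_{bb}\le-V/r$. By \eqref{Z} and the choice of $\varepsilon$,
\[
Z_t\le-2(4V)^{-\alpha-1}\frac Vr+\frac{C_1\varepsilon V^{-\alpha}}r+8MVl<\Lambda l.
\]
If $l\ge r$, then $Z_{aa},Z_{bb}\le0$. Cutting $[a,b]$ into at most $2l/r$ intervals of length at most $r$, we get
\[
Z_t\le\frac{2C_1\omega(r)}r\,l+8MVl<\Lambda l.
\]
Both cases are impossible, so $Z\le\psi$.

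Letting $l\to0$ gives $\tau\le2V+\Lambda(t-s_j)$. At $t=t_{j+1}$ this means $t_{j+1}-s_j\ge2V/\Lambda$. Since $Vr/\omega(r)=\lambda_j/\varepsilon$, we have proved \eqref{time}.

\medskip\noindent\textbf{Step 4: summation.} The sequence $r_j$ decreases to $0$, and
\[
\int_{r_{j+1}}^{r_j}\frac{r\,dr}{(r\omega(r))^{1+1/\alpha}}\le r_j^2\big(\varepsilon V_{j+1}^{-\alpha}\big)^{-1-1/\alpha}=C\lambda_j.
\]
Thus $\mathcal I(\omega)=\infty$ implies $\sum_j\min(1,\lambda_j)=\infty$. The intervals $(s_j,t_{j+1})$ are disjoint and contained in $\mathcal B$. So if the level $V_J$ is reached, then $c\sum_{j<J}\min(1,\lambda_j)\le M$. This bounds $J$, and hence $\tau\le C$.

Lemma \ref{Lmult} now applies on $[0,T]$ for every $r$ below some $r_*>0$. Integrating \eqref{key} gives $v(t,a+r)-v(t,a)\le C_1\omega(r)+Cr\le C\omega(r)$. The range $r_*\le r\le1$ follows by subdivision. Proposition \ref{P} is proved.\qed

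\medskip
In the setting of Theorem \ref{T1} we have $Q\le0$ and $|\mathcal B|\le T$, while Lemma \ref{Lup} bounds $\rho$ and $k$. So \eqref{H} holds with $M=C(T)$. By Theorem \ref{Tloc} the smooth solutions are global, and they satisfy \eqref{dens} and \eqref{prop}.

\subsection{Estimates of Hoff type}\label{SHoff}

We use time weights as in \cite{Ho,BH}. Only \eqref{dens} and \eqref{uloc} are needed here. Let $|I|=1$, and let $\chi$ be a cutoff equal to $1$ on $I$ and supported in the concentric interval $J$ of length $3$. Set
\[
g=1+\|u_y\|_{L^2(J)},\qquad Y=\int\chi^2\nu u_y^2\le Cg^2,
\]
so that $\int_0^Tg^2\le C$. Multiply the momentum equation by $\chi^2u_t$. Since $|\nu_t|\le C|u_y|$,
\[
\tfrac12Y'+\|\chi u_t\|_{L^2}^2\le Cg\|\chi u_t\|_{L^2}+Cg\,Y^{1/2}\|\chi u_y\|_{L^\infty}.
\]
From $(\chi\nu u_y)_y=\chi(u_t+k\theta_y)+\chi'\nu u_y$ we get
\begin{equation}\label{uy}
\|\chi u_y\|_{L^\infty}\le C(\|\chi u_t\|_{L^2}+g).
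\end{equation}
Young's inequality then gives $(tY)'+t\|\chi u_t\|^2_{L^2}\le Cg^2(1+tY)$. By Gronwall's lemma,
\[
\sup_{t\le T}tY+\int_0^Tt\|\chi u_t\|_{L^2}^2\,dt\le C.
\]
Finally $\nu u_{yy}=u_t+k\theta_y-(\alpha+1)\rho\theta_yu_y$, so \eqref{uy} bounds $\int_0^T\int_Itu_{yy}^2$. Hence $\mathcal N_T\le C(T)$.

\subsection{Compactness}\label{Scomp}

The sequence $\theta^n$ is bounded in $L^\infty_tH^1_{loc}$, and $\theta^n_t$ is bounded in $L^2_tL^2_{loc}$. A subsequence therefore converges locally uniformly. The sequence $u^n$ is bounded in $L^2_tH^1_{loc}$, and $u^n_t$ in $L^2_tH^{-1}_{loc}$. Along a further subsequence, $u^n$ converges weakly in these spaces and, for each $t$, weakly in $L^2_{loc}$. Its limit belongs to $C_tL^2_{loc}$.

As \eqref{L} is linear in $u$, the limit solves \eqref{L} with the prescribed data. The bound on $\mathcal N_T$ and the inequalities \eqref{dens}, \eqref{prop} are stable under these convergences. A diagonal argument in $T$ gives a global strong solution.

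\subsection{Uniqueness}\label{Suniq}

By interpolation, every strong solution satisfies
\begin{equation}\label{lip}
\sup_{|I|=1}\int_0^Tt^{1/2}\|u_y\|^2_{L^\infty(I)}\,dt<\infty.
\end{equation}
Take two strong solutions with the same data, and let $w=u_1-u_2$. Then $w_t=(\nu_1w_y+G)_y$, where
\[
G^2\le C(1+u_{2,y}^2)|\tau_1-\tau_2|^2\le C(1+u_{2,y}^2)\,t\int_0^tw_y^2\,ds.
\]
We apply \eqref{lip} on each interval $[m,m+1]$, $m\in\mathbb Z$, and sum:
\[
\int_0^t\!\!\int e^{-|y|}G^2\le Ct^{1/2}\int_0^t\!\!\int e^{-|y|}w_y^2.
\]
Testing the equation with $e^{-|y|}w$ now gives
\[
\int e^{-|y|}w^2(t)+(c-Ct^{1/2})\int_0^t\!\!\int e^{-|y|}w_y^2\le C\int_0^t\!\!\int e^{-|y|}w^2.
\]
Thus $w=0$ and $\tau_1=\tau_2$ for a short time. The argument can be repeated with the same time step until $T$ is reached. This completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T3}}\label{S4}

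\begin{lemma}\label{Lfin}
A smooth solution with $\int\eta(0)\le\mathcal E$ satisfies
\begin{gather}
\int\eta(t)+\int_0^t\!\!\int(\nu u_y^2+k\theta_y^2)\le\mathcal E,\label{energy}\\
\rho\le C,\qquad|\mathcal B|\le C,\qquad\|\theta(t)-\theta(s)\|_{L^\infty}\le C|t-s|^{1/4},\label{fin}
\end{gather}
where $C$ depends only on $\alpha$, $\mathcal E$ and an upper bound for $\gamma$.
\end{lemma}

\begin{proof}
Integrating \eqref{ent} gives \eqref{energy}, so $\|\theta_y\|_{L^2}\le C$. Since $e(\tau)\ge\tau-1-\log\tau$, the set where $\tau\notin(\frac12,2)$ has measure at most $C$. These two facts bound $\theta$ from above.

If $t\in\mathcal B$, there is an interval of length at most $C$ on which $2\le\tau\le4$ and both values are attained. Hence $\int k\theta_y^2\ge c$ at that time, and $|\mathcal B|\le C$.

Finally $\theta_t=-\nu u_y$ is bounded in $L^2_tL^2$, so $\|\theta(t)-\theta(s)\|_{L^2}\le C|t-s|^{1/2}$. We conclude with $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f_y\|_{L^2}$.
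\end{proof}

Under the assumptions of Theorem \ref{T3}, the approximate data have bounded energy. If $\gamma\ge\alpha$, then \eqref{H} holds with $M$ independent of $T$, and Proposition \ref{P} gives the uniform bounds.

Now let $\max(1,\alpha-\delta)\le\gamma<\alpha$, with $\delta\le\frac12$. Choose $M\ge\max(M_0,2\alpha)$ larger than the constant in \eqref{fin}, independently of $\gamma\in[1,\alpha]$. Let $V_*\ge M_0$ be the bound on $\tau$ that Proposition \ref{P} associates with $M$. We require $V_*^\delta\le\frac32$. Then $k<M$ and $Q=0$ at $t=0$.

Consider any interval $[0,T]$ on which $k\le M$ and $Q\le1$. There $\tau\le V_*$, so
\[
k\le\alpha V_*^\delta\le\tfrac34M.
\]
Moreover \eqref{energy} gives $\int_0^T\|u\|_{L^\infty}^4\le C$. By $v_t=k(u-v)$ and \eqref{decay},
\[
\|v(t)\|_{L^\infty}\le\|v_0\|_{L^\infty}+C\int_0^te^{-c(t-s)}\|u(s)\|_{L^\infty}\,ds\le C.
\]
Consequently
\[
Q\le C\delta\int_0^te^{-c(t-s)}\|(v-u)(s)\|_{L^\infty}^2\,ds\le C'\delta,
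\]
with $C'$ depending only on $\alpha,\omega,M_0$. If also $C'\delta\le\frac12$, both assumptions improve strictly. By continuity they hold as long as the solution exists, and by Theorem \ref{Tloc} the solution is global.

In both cases, Sections \ref{SHoff}--\ref{Suniq} apply without change. Theorem \ref{T3} is proved.

\section{Proof of Theorem \ref{T2}}\label{S5}

We normalize $\omega(1)=1$, so that $y\le\omega(y)\le1$ on $(0,1]$. Let $U$ be the odd function with
\begin{equation}\label{defU}
U(y)=\omega(y)\quad(0<y\le1),\qquad U(y)=(2-y)_+\quad(y\ge1).
\end{equation}
Then $|U|\le1$, $|U(y)-U(y')|\le2\omega(|y-y'|)$, and $U'\ge-1$ in the sense of distributions. Since $\rho_0\equiv1$, the variables $x$ and $y$ agree at $t=0$.

\subsection{The maximal solution}

Consider any data in $(1+H^1)\times L^2$ with $\inf\rho_0>0$. By \eqref{fin}, the approximate solutions satisfy $\theta\ge\frac12\inf\theta_0$ up to the time $c(\inf\theta_0)^4$, where $c$ depends only on $\alpha,\gamma$ and the energy. Sections \ref{SHoff}--\ref{Suniq} give a unique strong solution on this interval, satisfying \eqref{energy} and \eqref{fin}. We can restart this construction at any time. Hence the maximal solution has finite energy, and
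\[
T^*-t\ge c\big(\inf_y\theta(t,y)\big)^4\qquad\text{for }t<T^*.
\]
It therefore suffices to bound $T^*$.

Let $\Omega(y)=\int_0^y\omega$. This function is convex, and $\frac12y\omega(y)\le\Omega(y)\le y\omega(y)$. Since $\mathcal I(\omega)<\infty$, both $\int_0^1r\,\Omega^{-1-1/\alpha}dr$ and $\int_0^1\Omega^{-1/\alpha}dr$ are finite. In particular the solution of
\begin{equation}\label{ode}
(1+\alpha)\,r\,r'=-\big(\tfrac14\alpha K\,\Omega(r)\big)^{1+1/\alpha},\qquad r(0)=1,
\end{equation}
reaches $0$ at a time $T_K=CK^{-1-1/\alpha}$. Note that $KT_K\to0$ as $K\to\infty$. We assume that $T^*>T_K$ and derive a contradiction for large $K$.

By uniqueness, $u$ is odd and $\rho$ is even. So $X(t,y)=\int_0^y\tau$ satisfies $X_t=u$. With $Lf=f_t-(\nu f_y)_y$, the identities \eqref{id} and $\nu\tau=\alpha\theta$ give
\begin{equation}\label{LX}
Lu=k(u-v),\qquad LX=(1+\alpha)u-\alpha v.
\end{equation}

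We use the weak maximum principle in the following form. Suppose that $f_+$ vanishes at $t=0$ and belongs to $L^2_tH^1_0$ of an interval. If, for some finite $A$,
\[
Lf\le A\Big(f+|f_y|+\int_0^tf_+\,ds\Big)\qquad\text{on }\{f>0\},
\]
then $f\le0$. This follows by testing with $f_+$ and applying Gronwall's lemma.

\subsection{Upper bounds}

We claim that on $[0,T_K]\times\R$,
\begin{equation}\label{ub}
\rho\le2,\qquad|u|,|v|\le2K,\qquad|\nu_y|\le8(\alpha+1)K,\qquad|X-y|\le\tfrac14.
\end{equation}
Let $[0,T']\subset[0,T_K]$ be an interval on which $\rho\le2$, so that $k\le\bar k:=\gamma2^{\gamma-\alpha}$. Let $S$ be the supremum of $|v|$ there. It is finite because $u\in L^1_tL^\infty$, and $S\le\max(K,\sup|u|)$ by \eqref{id}.

By \eqref{LX} and the maximum principle, $|u|\le(K+S)e^{\bar kt}-S$. For large $K$ this is at most $\frac43K+\frac13S$. Hence $S\le2K$ and $|u|\le2K$. The last two bounds in \eqref{ub} follow from $\nu_y=(\alpha+1)\rho(v-u)$ and $X_t=u$.

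Next let $G=\theta-\frac1\alpha+\int_0^tP\,ds$. Since $u_0=v_0$, we have $G_y=u_0-u$, and therefore
\[
LG=P-\nu u_0'-\nu_yG_y\le2^\gamma+2^{\alpha+1}K+|\nu_y||G_y|.
\]
The maximum principle gives $\theta-\frac1\alpha\le G\le(2^\gamma+2^{\alpha+1}K)T_K$. Thus $\rho\le\frac32$ on $[0,T']$ for large $K$. By continuity, \eqref{ub} holds up to $T_K$.

\subsection{A lower bound for the effective velocity}

On $0\le y\le1$ consider
\[
f=\lambda(t)X-B(y)-u,\qquad\lambda(t)=K-C_2K^2t,\qquad B(y)=16K(y-\tfrac12)_+^2,
\]
where $C_2\ge1+\alpha$ will not depend on $K$. For large $K$ we have $\bar k\le K/2\le\lambda\le K$. By \eqref{defU} and \eqref{ub}, $f\le0$ at $t=0$, at $y=0$ and at $y=1$. By \eqref{LX},
\[
Lf=-C_2K^2X+\big((1+\alpha)\lambda-k\big)u-(\alpha\lambda-k)v+(\nu B')_y.
\]
For $y\ge\frac12$ we have $X\ge\frac14$, and the last three terms are $O(K^2)$. So $Lf\le0$ there, once $C_2$ is fixed large enough.

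For $y\le\frac12$ and $f>0$ we have $u<\lambda X$, so the sum of the first two terms is nonpositive. Moreover $u\ge-f_+$ on $[0,\frac12]$ at all times. Since $v_t=k(u-v)$ and $v_0\ge0$ there, we get $v\ge-\bar k\int_0^tf_+\,ds$.

Altogether $Lf\le\alpha K\bar k\int_0^tf_+\,ds$ on $\{f>0\}$, and hence $f\le0$. In particular $u\ge0$ on $[0,\frac12]$. It follows that
\begin{equation}\label{lowv}
X_t+\theta_y=v\ge e^{-\bar kt}K\omega(y)\ge\tfrac12K\omega(y),\qquad0<y\le\tfrac12.
\end{equation}

\subsection{A subsolution that reaches vacuum}

With $r=r(t)$ given by \eqref{ode}, define for $t<T_K$
\[
\underline\theta(t,y)=\tfrac14K\big(\Omega(r)+\Omega(y)\big),\qquad\underline X(t,y)=\int_0^y\big(\alpha\underline\theta(t,\xi)\big)^{-1/\alpha}d\xi.
\]
For large $K$ we have $\underline\theta(0,\cdot)\ge K/8\ge1/\alpha$, so $\underline X(0,y)\le y=X(0,y)$. Since $\Omega^{-1/\alpha}$ is integrable, we also have $\underline X(t,\frac12)\le\frac14\le X(t,\frac12)$.

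By convexity, $\Omega(r)+\Omega(\xi)\ge\Omega(r)\max(1,\xi/r)$. Furthermore
\[
\int_0^y\max(1,\xi/r)^{-1-1/\alpha}d\xi\le(1+\alpha)\min(y,r),\qquad\omega(r)\min(y,r)\le r\,\omega(y).
\]
Using \eqref{ode}, we find
\[
\underline X_t=\tfrac14K\omega(r)|r'|\int_0^y(\alpha\underline\theta)^{-1-1/\alpha}d\xi\le\tfrac14K\,\frac{\omega(r)\min(y,r)}r\le\tfrac14K\omega(y).
\]
Thus $\underline X_t+\underline\theta_y\le\frac12K\omega(y)$. Subtract \eqref{lowv} and test with $(\underline X-X)_+$ on $[0,\frac12]$:
\[
\frac12\frac d{dt}\int_0^{1/2}(\underline X-X)_+^2\le\frac1\alpha\int_{\{\underline X>X\}}\big(\underline X_y^{-\alpha}-X_y^{-\alpha}\big)\big(\underline X_y-X_y\big)\le0.
\]
Hence $\underline X\le X$. Both functions vanish at $y=0$, so $\underline X_y(t,0)\le X_y(t,0)$, that is,
\[
\theta(t,0)\le\tfrac14K\,\Omega(r(t))\longrightarrow0\qquad\text{as }t\to T_K.
\]
This contradicts $T^*>T_K$, and proves Theorem \ref{T2}.

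\section{Appendix}

For a strong solution on $[0,T]$, the mass coordinate is
\[
y(t,x)=\int_0^x\rho_0(x')\,dx'-\int_0^t(\rho u)(s,x)\,ds.
\]
It satisfies $\p_xy=\rho$ and $\p_ty=-\rho u$. The maps $y(t,\cdot)$ are uniformly bi-Lipschitz and depend continuously on $t$. Since $\mathcal N_T$ controls $u$ in $L^2(0,T;L^\infty(I))$ for $|I|=1$, the difference $y(t,x)-y(0,x)$ is bounded. Uniformly local norms in $x$ and in $y$ are therefore equivalent.

For $t>0$ the velocity is locally bounded, so the chain rule applies. It turns $\p_x$ into $\rho\p_y$ and $\p_t+u\p_x$ into $\p_t$, which transforms \eqref{NS} into \eqref{L}. The additional terms that appear in $\mathcal N_T$ are bounded by multiples of $\sqrt t\,|u\,\p_xu|$ and $\sqrt t\,|\p_x\rho\,\p_xu|$. Both are bounded in $L^2((0,T)\times I)$, because $H^1(I)\subset L^\infty(I)$.

Conversely, a solution of \eqref{L} determines the inverse change of variables
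\[
x=\int_0^y\tau_0(y')\,dy'+\int_0^tu(s,y)\,ds,
\]
and the same estimates apply. Hence strong solutions of \eqref{NS} correspond one-to-one to solutions of \eqref{L} with the same regularity in $(t,y)$.

\begin{thebibliography}{99}
\bibitem{AC} B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, J. Differential Equations 246 (2009).
\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003).
\bibitem{BH} C. Burtea, B. Haspot, New effective pressure and existence of global strong solution for compressible Navier-Stokes equations with general viscosity coefficient in one dimension, Nonlinearity 33 (2020). Theorem numbers refer to arXiv:1902.02043.
\bibitem{CDNP} P. Constantin, T. D. Drivas, H. Q. Nguyen, F. Pasqualotto, Compressible fluids and active potentials, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).
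\bibitem{Ha} B. Haspot, Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D, Math. Nachr. 291 (2018).
\bibitem{Ho} D. Hoff, Global solutions of the equations of one-dimensional, compressible flow with large data and forces, and with differing end states, Z. Angew. Math. Phys. 49 (1998).
\bibitem{HL} X. Huang, B. Li, Sharp sign criterion for global existence and blow-up of strong solutions with arbitrarily large initial data in the 3D spherically symmetric compressible Navier-Stokes equations, arXiv:2609.11304.
\bibitem{JX} Q. Jiu, Z. Xin, The Cauchy problem for 1D compressible flows with density-dependent viscosity coefficients, Kinet. Relat. Models 1 (2008).
\bibitem{Ka} Ya. I. Kanel, On a model system of equations of one-dimensional gas motion, Differ. Uravn. 4 (1968).
\bibitem{KV} M.-J. Kang, A. Vasseur, Global smooth solutions for 1D barotropic Navier-Stokes equations with a large class of degenerate viscosities, J. Nonlinear Sci. 30 (2020).
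\bibitem{Kr} S. N. Kruzhkov, Nonlinear parabolic equations with two independent variables, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{LLX} H.-L. Li, J. Li, Z. Xin, Vanishing of vacuum states and blow-up phenomena of the compressible Navier-Stokes equations, Comm. Math. Phys. 281 (2008).
\bibitem{MV} A. Mellet, A. Vasseur, Existence and uniqueness of global strong solutions for one-dimensional compressible Navier-Stokes equations, SIAM J. Math. Anal. 39 (2008).
\bibitem{Pe} L. Pescatore, On the no-vacuum condition for 1D compressible viscous fluids with friction, arXiv:2611.37756.
\bibitem{Ze} S. Zelik, Infinite energy solutions for damped Navier-Stokes equations in $\R^2$, J. Math. Fluid Mech. 15 (2013).
\bibitem{Rad} Global classical solutions for arbitrarily large radial data of the compressible Navier-Stokes equations with optimal Bresch-Desjardins viscosities, preprint, arXiv:2612.21301.
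\end{thebibliography}

\end{document}
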